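\documentclass[12pt,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newtheorem*{assum}{Assumption}
\newtheorem*{thm}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defins}{Definitions}
\newtheorem*{rem}{Remark}

\title[Invariant subspaces of dissipative operators]{A Short Proof of the
Invariant Subspace Theorem for Dissipative Operators in Krein Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Shkalikov's theorem on maximal nonnegative
invariant subspaces of unbounded dissipative operators in a Krein space,
including the location of the spectrum of the restriction. The subspace is
obtained from a Neumann series and one weak limit. The proof uses neither a
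fixed point theorem nor any earlier invariant subspace theorem, and one of
the original hypotheses is not needed.
\end{abstract}

\vskip 15pt
Fix a separable complex Hilbert space $H=H_+\oplus H_-$ with orthogonal
projections $P_\pm$ onto $H_\pm$, and put $x_\pm=P_\pm x$. The operator
$J=P_+-P_-$ and the form $[x,y]=(Jx,y)$ make $H$ a Krein space $\mathcal K$.
The open upper and lower half-planes are denoted by $\mathbb C^\pm$.

\begin{defins}
1. A subspace on which $[x,x]\geqslant0$ is called \emph{nonnegative}. The
maximal such subspaces are exactly the graphs
\[
  \LL_K=\Big\{\binom{\xi}{K\xi}:\ \xi\in H_+\Big\}
\]
of the contractions $K:H_+\to H_-$ (see \cite[Ch.~1]{AI}).

2. A densely defined operator $C$ in a Hilbert space is \emph{dissipative}
if $\Im(Cx,x)\geqslant0$ on $\D(C)$, and \emph{$m$-dissipative} if, in
addition, it has no proper dissipative extension. We call $A$
\emph{($m$-)dissipative in $\mathcal K$} when $JA$ is ($m$-)dissipative
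in $H$.

3. A closed subspace $\LL$ is \emph{invariant} under $A$ if $\LL\cap\D(A)$
is dense in $\LL$ and is mapped into $\LL$ by $A$.
\end{defins}

\begin{assum}
The domain of $A$ is dense and equals $\D_+\oplus\D_-$, where
$\D_\pm\subset H_\pm$. Thus
\[
  A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}.
\]
\end{assum}

For $\mu\in\rho(A_{22})$ we write
\begin{gather*}
  F(\mu)=(A_{22}-\mu)^{-1}A_{21},\qquad G(\mu)=A_{12}(A_{22}-\mu)^{-1},\\
  S(\mu)=A_{11}-G(\mu)A_{21},
\end{gather*}
where $F(\mu)$ and $S(\mu)$ are defined on $\D_+$. We are interested in two
properties of an operator:
\begin{itemize}
\item[(a)] it has an invariant maximal nonnegative subspace;
\item[(b)] it has such a subspace on which its spectrum lies in
$\overline{\mathbb C^+}$.
\end{itemize}

\medskip
{\large\textbf{Background}}

\medskip
Pontrjagin \cite{P} established (a) and (b) for selfadjoint operators when
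$\dim H_+<\infty$. Langer allowed $\dim H_+=\infty$, assuming that
$H_+\subset\D(A)$ and that $A_{12}$ is compact. Krein \cite{K} treated
unitary operators by the Schauder--Tikhonov theorem. The extensions to
$m$-dissipative operators are due to Krein and Langer and to Azizov; see
\cite{AI} and the account in \cite{S2}. Lomonosov found an elementary proof
of (a) for bounded dissipative $A$ with compact $A_{12}$, which is presented
in \cite{KST}. Shkalikov removed the requirement $H_+\subset\D(A)$, first
for bounded $S(\mu)$ \cite{S1} and then in general.

\begin{thm}[Shkalikov \cite{S2,S3}]
Suppose that
\begin{itemize}
\item[(i)] $A$ is dissipative in $\mathcal K$;
\item[(ii)] $-A_{22}$ is $m$-dissipative in the Hilbert space $H_-$;
\item[(iii)] $F(\mu)$ is bounded for some $\mu\in\mathbb C^+$;
\item[(iv)] $G(\mu)$ is compact for some $\mu\in\mathbb C^+$.
\end{itemize}
Then the closure $\overline A$ has property {\rm(a)}, with an invariant
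subspace that lies in $\D(\overline A)$ exactly when $S(\mu)$ is bounded.
Property {\rm(b)} holds for $\overline A$ exactly when $\overline A$ is
$m$-dissipative in $\mathcal K$.
\end{thm}

These are Theorems 1 and 2 of \cite{S2}. The closure and the sign in (ii)
are written out as in \cite{S1,S3}. The proof in \cite{S2,S3} factorizes
$\overline A$ and derives an unbounded Riccati equation. It then constructs
a basis of $H_+$ that is also a Riesz basis for the graph norm of
$\overline S$, and applies the Krein--Langer--Azizov theorem to the
corresponding Galerkin approximations. One weak limit gives (a), and a
second approximation and weak limit give (b). For later work see Azizov and
Gridneva \cite{AG}, Pyatkov \cite{Py}, and Langer and Tretter \cite{LT}.

\textbf{Our aim} is a proof that needs no factorization, special basis,
Galerkin scheme or earlier invariant subspace theorem. We pass to a Hilbert
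space contraction $W$. One identity, $b=(1-a)G$, shows that its upper right
corner $b$ is small and compact, whether or not $A$ is maximal. A linear
problem in $\ell^2$ and a single limit then give (a) and (b) together. The
semigroup results of \cite{S2} are not considered here.

In what follows, $B$ is any operator with $A\subset B\subset\overline A$.
This covers $A$, its closure, and the situation in which $\D_+\oplus\D_-$ is
only a core.

\begin{Thm}\label{T1}
Under conditions {\rm(i)}, {\rm(ii)} and {\rm(iv)} there is a maximal
nonnegative subspace $\LL^+$ invariant under every such $B$. For each
$\nu\in\mathbb C^+$, the inclusion $\LL^+\subset\D(\overline A)$ is
equivalent to the boundedness of $S(\nu)$.
\end{Thm}

\begin{Thm}\label{T2}
Under the same conditions, $B$ has property {\rm(b)} if and only if $B$ is
$m$-dissipative in $\mathcal K$. In that case
$\sigma(B|_{\LL^+})\subset\overline{\mathbb C^+}$ for the subspace $\LL^+$
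constructed in Theorem~\ref{T1}.
\end{Thm}

Condition (iii) is absent, and it does not follow from the others. For an
unbounded selfadjoint $M$ in $H_+=H_-$, the matrix
$\left(\begin{smallmatrix}iM^2&0\\2M&-i\end{smallmatrix}\right)$ on
$\D(M^2)\oplus H_-$ satisfies (i), (ii) and (iv), but not (iii).

Several ingredients are borrowed. The operator $W$ is the classical
Potapov--Ginzburg transform of the Cayley transform \cite{AI}.
Lemma~\ref{L1} is the Lyapunov--Perron construction of a stable subspace.
Regularization followed by a weak limit of angle operators is the device of
Lomonosov and of Shkalikov. The spectral step in Lemma~\ref{L2} adapts
Shkalikov's Hurwitz-type argument, in the manner of collectively compact
approximation \cite{An}. Lemma~\ref{L3} is Shkalikov's, and we reprove it.
As we recall it, \cite{AG} also approaches the theorem through the Cayley
transform, combined with known invariant subspace theorems. We could not
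consult that paper, and so we claim no priority for the removal of (iii).

\medskip
{\large\textbf{Proof of the two theorems}}

\medskip
Apart from elementary functional analysis, we use two textbook facts.
\begin{itemize}
\item A dissipative operator $C$ is closable, and its closure is
dissipative. It is $m$-dissipative if and only if $C+\mu$ is onto for some
$\mu\in\mathbb C^+$. In that case $C$ is closed and
$\|(C+\mu)^{-1}\|\leqslant1/\Im\mu$ for all $\mu\in\mathbb C^+$
\cite{Ph}, \cite[Ch.~V, \S3]{Ka}.
\item (Analytic Fredholm theorem \cite[Theorem VI.14]{RS}.) Let $M(z)$ be
holomorphic and compact-valued on a connected open set, and let $1-M(z)$ be
invertible at one point. Then it is invertible outside a discrete set, and
it has a nonzero kernel at each point of that set.
\end{itemize}

The first two lemmas concern a bounded operator
$W=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in
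$H_+\oplus H_-$.

\begin{Lem}\label{L1}
If $\|W\|<1$, there are a contraction $K:H_+\to H_-$ and a bounded operator
$T$ in $H_+$ such that
\begin{equation}\label{E1}
  T=a+bKT,\qquad K=c+dKT,\qquad \sigma(T)\subset\{|z|\leqslant1\}.
\end{equation}
\end{Lem}

\begin{proof}
Given $p_0=\xi\in H_+$, consider the system
\begin{equation}\label{E2}
  \binom{p_{k+1}}{q_k}=W\binom{p_k}{q_{k+1}},\qquad k=0,1,2,\dots
\end{equation}
Take the sequence $w\in\ell^2(H)$ of left-hand sides as the unknown. On the
right the components of $w$ are shifted, which does not increase the norm,
and then $W$ is applied. So the system has the form
\[
  w=Vw+\Big(W\binom{\xi}{0},0,0,\dots\Big),\qquad
  \|V\|\leqslant\|W\|<1 .
\]
It has a unique solution, which depends linearly and boundedly on $\xi$. Put
$T\xi=p_1$ and $K\xi=q_0$.

Raising all indices by one gives the solution with initial vector $p_1$.
Hence $p_k=T^k\xi$ and $q_k=KT^k\xi$. The case $k=0$ of \eqref{E2} now gives
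both equations in \eqref{E1}. Since $\|T^k\xi\|\leqslant\|w\|$ for
$k\geqslant1$, the powers of $T$ are uniformly bounded, which gives the
inclusion for $\sigma(T)$. Finally, summing the inequalities
\[
  \|p_{k+1}\|^2+\|q_k\|^2\leqslant\|p_k\|^2+\|q_{k+1}\|^2
\]
over $k\geqslant0$ leaves $\|q_0\|\leqslant\|p_0\|$. Thus
$\|K\|\leqslant1$.
\end{proof}

\begin{Lem}\label{L2}
The conclusion of Lemma~\ref{L1} also holds if $\|W\|\leqslant1$, $b$ is
compact and $\|b\|<1$.
\end{Lem}

\begin{proof}
Take $0<r_n<1$ with $r_n\to1$, and let $K_n,T_n$ be given by Lemma~\ref{L1}
for $r_nW$. Passing to a subsequence, we may assume that $K_n$ converges in
the weak operator topology to a contraction $K$. Since $b$ is compact,
$bK_n\to bK$ strongly. Since $\|bK_n\|\leqslant\|b\|<1$, the Neumann series
shows that the $T_n$ are uniformly bounded and that
\[
  T_n=r_n(1-r_nbK_n)^{-1}a\ \longrightarrow\ T:=(1-bK)^{-1}a
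  \quad\text{strongly}.
\]
Therefore $K_nT_n\to KT$ weakly, and both equations in \eqref{E1} pass to
the limit.

It remains to locate $\sigma(T)$. For $|z|>1$ we have
\[
  z-T=(z-a)\big(1-(z-a)^{-1}bKT\big).
\]
By the analytic Fredholm theorem, the spectrum of $T$ in $|z|>1$ consists of
at most countably many eigenvalues. Suppose that $z_0$ is one of them, and
choose a circle $|z|=R$, with $1<R<|z_0|$, that contains none.

Applying $z_0-T_n$ to an eigenvector of $T$ for $z_0$, we see that
$\|(z_0-T_n)^{-1}\|\to\infty$. The resolvent of $T_n$ is holomorphic in
$|z|>1$ and vanishes at infinity. By the maximum principle there are points
$z_n$ with $|z_n|=R$ and $\|(z_n-T_n)^{-1}\|\to\infty$. So there are unit
vectors $y_n$ with
\[
  (z_n-T_n)y_n=(z_n-r_na)y_n-r_nbK_nT_ny_n\longrightarrow0 .
\]
Along a subsequence, $z_n\to z$ and, because $b$ is compact, $bK_nT_ny_n$
converges. Then $(z-a)y_n$ converges, so $y_n$ tends to a unit vector $y$.
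We obtain $Ty=zy$ with $|z|=R$, contrary to the choice of the circle.
\end{proof}

We now turn to $A$ and assume (i), (ii) and (iv).

\begin{Lem}\label{L3}
$G(\nu)$ is compact for all $\nu\in\mathbb C^+$, and $\|G(it)\|\to0$ as
$t\to+\infty$.
\end{Lem}

\begin{proof}
Let $G(\mu_0)$ be compact. We have $G(\nu)=G(\mu_0)E(\nu)$, where
\[
  E(\nu)=1+(\nu-\mu_0)(A_{22}-\nu)^{-1},
\]
so $G(\nu)$ is compact. The operators $E(it)$, $t\geqslant1$, are uniformly
bounded. For $y$ in the dense set $\D(A_{22}^*)$,
\[
  E(it)^*y=(A_{22}^*+it)^{-1}(A_{22}^*-\overline{\mu_0})y\longrightarrow0 .
\]
Thus $E(it)^*\to0$ strongly. As $G(\mu_0)^*$ is compact,
$G(it)^*=E(it)^*G(\mu_0)^*\to0$ in norm.
\end{proof}

Fix $\mu=it$, $t>0$, so that $G:=G(\mu)$ satisfies $\|G\|<1/3$. For
$x\in\D(B)$ we always write
\[
  u=(B+\mu)x,\qquad v=(B-\mu)x .
\]
Then
\[
  (B+\mu J)x=\binom{u_+}{v_-},\qquad (B-\mu J)x=\binom{v_+}{u_-}.
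\]
By the definition of $G$,
\begin{equation}\label{E3}
  (A+\mu J)\D_-=(A-\mu)\D_-=\Big\{\binom{Gg}{g}:\ g\in H_-\Big\}.
\end{equation}
For any $N:H_+\to H_-$ with $\|N\|\leqslant3$ the operator $1-GN$ is
invertible, and hence so is
$\left(\begin{smallmatrix}1&G\\N&1\end{smallmatrix}\right)$. Consequently
\begin{equation}\label{E4}
  H=\Big\{\binom{\xi}{N\xi}:\ \xi\in H_+\Big\}+(A-\mu)\D_-
  \qquad\text{if }\|N\|\leqslant3 .
\end{equation}

\begin{Lem}\label{L4}
There is a contraction
$W=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in $H$,
independent of $B$, such that $b$ is compact, $\|b\|<2/3$, and
\begin{equation}\label{E5}
  v_+=au_++bv_-,\qquad u_-=cu_++dv_-\qquad\text{for all }x\in\D(B).
\end{equation}
\end{Lem}

\begin{proof}
For $x\in\D(\overline A)$,
\[
  \|(\overline A+\mu J)x\|^2-\|(\overline A-\mu J)x\|^2
  =4t\,\Im[\overline Ax,x]\geqslant0 .
\]
So $(\overline A+\mu J)x\mapsto(\overline A-\mu J)x$ is a well-defined
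contraction. Extend it by continuity, and by zero on the orthogonal
complement of its domain. The resulting contraction $W$ satisfies
\eqref{E5}.

For $x=(A_{22}-\mu)^{-1}g\in\D_-$ we have $u_+=v_+=Gg$ and $v_-=g$. The
first equation in \eqref{E5} then reads $Gg=aGg+bg$. Hence
\[
  b=(1-a)G ,
\]
so $b$ is compact and $\|b\|\leqslant2\|G\|<2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Apply Lemma~\ref{L2} to this $W$, and put $\LL^+=\LL_K$. We claim that for
$x\in\D(B)$
\begin{equation}\label{E6}
  v\in\LL^+\quad\Longrightarrow\quad
  v_+=Tu_+,\quad x\in\LL^+,\quad Bx\in\LL^+ .
\end{equation}
Indeed, if $v_-=Kv_+$, then \eqref{E5} and \eqref{E1} give
\[
  v_+=(1-bK)^{-1}au_+=Tu_+,\qquad u_-=(c+dKT)u_+=Ku_+ .
\]
So $u\in\LL^+$, and both $x=(u-v)/(2\mu)$ and $Bx=(u+v)/2$ lie in $\LL^+$.

Now let $x\in\D(B)$ be arbitrary. By \eqref{E4} with $N=K$, there is
$h\in\D_-$ such that $(B-\mu)(x-h)\in\LL^+$. By \eqref{E6},
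\[
  x-h\in\LL^+,\qquad B(x-h)\in\LL^+ .
\]
Since $P_+(x-h)=x_+$, it follows that
\begin{equation}\label{E7}
  P_+\big(\LL^+\cap\D(B)\big)=P_+\D(B)\supset\D_+ .
\end{equation}
Thus $\LL^+\cap\D(B)$ is dense in $\LL^+$. If $x$ itself lies in $\LL^+$,
then $h\in\LL^+\cap H_-=\{0\}$, and so $Bx\in\LL^+$. This proves that
$\LL^+$ is invariant.

For the second assertion, let $x\in\LL^+\cap\D(A)$ and
$y=(A-\nu)x\in\LL^+$. Subtracting $G(\nu)$ times the second row of $A-\nu$
from the first row gives
\begin{equation}\label{E8}
  y_+-G(\nu)y_-=(S(\nu)-\nu)x_+ .
\end{equation}
By \eqref{E7} with $B=A$, the vector $x_+$ runs through all of $\D_+$. If
$\LL^+\subset\D(\overline A)$, then $\overline A|_{\LL^+}$ is bounded by the
closed graph theorem, and \eqref{E8} shows that $S(\nu)$ is bounded.

Conversely, let $S(\nu)$ be bounded, and suppose that $A$ is unbounded on
$\LL^+\cap\D(A)$. Choose $x_n\to0$ in this set such that $y_n=(A-\nu)x_n$
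has norm~$1$. By \eqref{E8} and the compactness of $G(\nu)$, a subsequence
of $P_+y_n$ converges. Since $y_n\in\LL^+$, the corresponding subsequence of
$y_n$ converges to a unit vector. This contradicts the closability of $A$.
So $A$ is bounded on a dense subspace of $\LL^+$, and
$\LL^+\subset\D(\overline A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Note that $B$ is $m$-dissipative in $\mathcal K$ if and only if
$B+\mu J=J(JB+\mu)$ is onto.

Suppose that it is onto. Given $\xi\in H_+$, choose $x\in\D(B)$ with
$u_+=\xi$ and $v_-=KT\xi$. Then $v_+=(a+bKT)\xi=T\xi$. Hence $v\in\LL^+$,
and $x\in\LL^+$ by \eqref{E6}. Thus $x\mapsto u_+$ maps $\LL^+\cap\D(B)$
onto $H_+$.

Let $\lambda\in\mathbb C^-$. Then $|\mu+\lambda|<|\mu-\lambda|$, so by
\eqref{E1} the operator $Z=(\mu-\lambda)+(\mu+\lambda)T$ is boundedly
invertible. For every $x\in\LL^+\cap\D(B)$ we have $v\in\LL^+$, hence
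$v_+=Tu_+$, and therefore
\[
  2\mu\,P_+(B-\lambda)x=Zu_+,\qquad 2\mu\,x_+=(1-T)u_+ .
\]
The first equality shows that $B-\lambda$ maps $\LL^+\cap\D(B)$ onto
$\LL^+$. The two together give $x_+=(1-T)Z^{-1}P_+(B-\lambda)x$, so this map
is injective and has a bounded inverse. Hence
$\sigma(B|_{\LL^+})\subset\overline{\mathbb C^+}$.

Conversely, suppose that (b) holds for $B$ with some subspace $\LL_{K'}$.
Then $-\mu\in\rho(B|_{\LL_{K'}})$. So for every $\xi\in H_+$ there is
$x\in\LL_{K'}\cap\D(B)$ with $u_+=\xi$. As $v_-=K'v_+$, the first equation
in \eqref{E5} gives $v_-=N\xi$, where
\[
  N=K'(1-bK')^{-1}a,\qquad\|N\|\leqslant3 .
\]
The range of $B+\mu J$ therefore contains the graph of $N$. By \eqref{E3} it
also contains $(A-\mu)\D_-$, and by \eqref{E4} it is all of $H$.
\end{proof}

\end{document}
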